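# Nonparametric maximum likelihood estimation of multiple change-points in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penalized likelihood estimators of multiple change-points are computed by dynamic programming over a quadratic number of segments. For the nonparametric likelihood of Zou, Yin, Feng and Wang (2014), the total cost is cubic in the sample size $n$. We show that, for every data set, this problem can be solved in time $O(\epsilon^{-1}n\log^6 n)$ if the penalty of each segment may be changed by a factor of at most $1+\epsilon$. The same deterministic algorithm handles multivariate means, linear regression, Gaussian means and covariances, and multinomial and Poisson data, with polynomial dependence on the dimension. A second version always solves the unperturbed problem. For the nonparametric likelihood and for multivariate means, it runs in near-linear time with high probability when the changes are well separated, however few or many they are. Finally, under the orthogonal vectors hypothesis, no algorithm for the nonparametric likelihood with general weights is both exact and truly subquadratic on all data, and polynomial dependence on $1/\epsilon$ is unavoidable.

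## 1. Introduction

Dividing a long sequence into homogeneous stretches is a basic task in genomics, econometrics and signal processing. The standard formulation of this multiple change-point problem assigns a cost $C(s,t)$, usually minus a maximized log-likelihood, to each segment $(s,t]=\{s+1,\ldots,t\}$. One then minimizes
$$
\mathrm{BIC}(\tau')=\sum_{k=0}^{L}\{C(\tau'_k,\tau'_{k+1})+\zeta\} \tag{1.1}
$$
over all $L\ge0$ and $0=\tau_0'<\cdots<\tau'_{L+1}=n$, where $\zeta>0$ is a penalty. Criteria of this kind were developed for normal means by Yao (1988), for regression by Bai and Perron (2003), and for kernels by Arlot, Celisse and Harchaoui (2019). Zou et al. (2014) built a cost from the empirical distribution function. Their nonparametric multiple change-point detection (NMCD) procedure responds to arbitrary changes in distribution.

The obstacle to using (1.1) on long sequences is computation. The optimal value $V(t)$ for the first $t$ observations satisfies
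$$
V(0)=0,\qquad V(t)=\min_{s<t}\{V(s)+C(s,t)+\zeta\} \tag{1.2}
$$
[Bellman (1961); Jackson et al. (2005)]. This dynamic program (DP) evaluates about $n^2/2$ costs, and each NMCD cost is a sum of about $n$ terms. Zou et al. (2014) therefore screened the candidate points. Haynes, Fearnhead and Eckley (2017) found that this screening reduces accuracy, and replaced it with the PELT pruning rule of Killick, Fearnhead and Eckley (2012). PELT has linear expected cost when the number of change-points is proportional to $n$, but it prunes little inside long segments. Functional pruning [Rigaill (2015); Maidstone et al. (2017)] is effective for one parameter, and its geometric extension [Pishchagina, Rigaill and Runge (2024)] for a few. Runge, Truong and Querné (2025) gave a dual pruning rule for exponential families of any dimension. They also exhibited data on which no candidate can be pruned.

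Other fast methods give up the minimization of (1.1) in exchange for guarantees under a statistical model [Kovács et al. (2023); Li, Wang and Rinaldo (2023); Qian, Wang and Zou (2023)]. There are also schemes that approximate the total cost within a factor $1+\epsilon$ [Guha, Koudas and Shim (2006); Tatti (2019)]. For noisy data, however, the total cost is of order $n$, while the decision to keep a change-point is made on the scale of $\zeta$, a power of $\log n$. To resolve that scale such schemes need $\epsilon$ of order $\zeta/n$, and their speed advantage disappears. To our knowledge, no near-linear algorithm that is accurate on the scale of the penalty for all data was available for NMCD, or for multivariate means in growing dimension.

We give such an algorithm. Its output is the exact minimizer of (1.1) after the penalty of each segment has been moved within $[\zeta,(1+\epsilon)\zeta]$. Its running time is $n/\epsilon$ up to logarithmic factors, with no assumption on the data. Used as a pruning device, the same construction yields an exact algorithm that is near-linear under a standard change-point model, including the case of few changes in which PELT is quadratic. A conditional lower bound shows that one cannot dispense with both the tolerance and the model.

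The method rests on one observation. A segment can be optimal only if no split inside it gains much more than the penalty. On such a segment the fitted distribution varies slowly with the endpoints, so that the two endpoints hardly interact. The relevant part of the matrix $C(s,t)$ can therefore be covered by a small number of rectangles, on each of which it is nearly a function of $s$ plus a function of $t$. Minimizing over such a rectangle takes time proportional to its perimeter rather than its area.

Section 2 defines the costs and states the results. Section 3 describes the algorithm, and Section 4 contains concluding remarks. All proofs are in the Appendix.

## 2. Penalized multiple change-point detection

### 2.1. Cost functions

Our costs have the form $C(s,t)=\Phi(x_{st})$, where $x_{st}=x_{s+1}+\cdots+x_t$ and $x_i$ is a vector of statistics of observation $i$. One coordinate of $x_i$ equals 1. We denote this coordinate of $x$ by $|x|$, so that $|x_{st}|=t-s$, and we put $\bar x=x/|x|$ and $\Phi(0)=0$. Throughout, $n\ge3$.

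**(a) Entropy costs.** There are finitely many cells $c$, with weights $w_c\geq0$ and statistics $x_{ic}\ge0$, and
$$\Phi(x)=-\sum_c w_c\,x_c\log\bar x_c .$$
This includes multinomial and Poisson likelihoods. It also includes the NMCD cost
$$
C(s,t)=-(t-s)\int\bigl\{\widehat F_{st}\log\widehat F_{st}+(1-\widehat F_{st})\log(1-\widehat F_{st})\bigr\}\,dw. \tag{2.1}
$$
Here $\widehat F_{st}$ is the empirical distribution function of $X_{s+1},\ldots,X_t$, and $w$ is a discrete measure with at most $n$ atoms and total mass $W$. Each atom $u$ gives two cells, with statistics $I(X_i\le u)$ and $I(X_i>u)$.

The *standard weight* of Zou et al. (2014) puts mass $n/\{l(n-l)\}$ at the $l$th order statistic, $2\le l\le n-1$, so that $W\le3\log n$. We use their criterion without the continuity correction and with no restriction on $L$. The quantile version of Haynes, Fearnhead and Eckley (2017) is also an entropy cost. So is any multivariate version in which half-lines are replaced by other sets.

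**(b) Least squares.** For responses $X_i\in\mathbb R^p$ and covariates $z_i\in\mathbb R^d$, let
$$C(s,t)=\min_{\theta\in\mathbb R^{d\times p}}\sum_{s<i\le t}\|X_i-\theta^\top z_i\|^2,\qquad H_{st}=\sum_{s<i\le t}z_iz_i^\top .$$
Let $\kappa\geq1$ be an upper bound for the largest eigenvalue of $H_{0n}$ divided by the smallest positive eigenvalue of any $H_{st}$. The *mean cost* is the case $d=1$, $z_i=1$.

**(c) Gaussian mean and covariance.** For $X_i\in\mathbb R^d$ and $\nu>0$, let
$$C(s,t)=(t-s)\log\det(\widehat\Sigma_{st}+\nu I),$$
where $\widehat\Sigma_{st}$ is the empirical covariance matrix. Here $x_i=(1,X_i^\top)^\top(1,X_i^\top)+\nu\,\mathrm{diag}(0,I)$ is positive definite, and $\Phi(x)=|x|\log\det\bar x$.

In each case $\Phi$ is concave and positively homogeneous, so the *gain*
$$G(x,y)=\Phi(x+y)-\Phi(x)-\Phi(y)$$
is nonnegative. For $r\le s\le t$ we write $G(r,s,t)=G(x_{rs},x_{st})$. This is the reduction in cost from splitting $(r,t]$ at $s$.

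**Definition 1.** A segmentation $\hat\tau$ is an *$\epsilon$-solution* if there are numbers $\zeta_{st}\in[\zeta,(1+\epsilon)\zeta]$ such that $\hat\tau$ exactly minimizes (1.1) when each segment $(s,t]$ is charged $\zeta_{st}$ in place of $\zeta$.

**Remark 1.** The penalties of common segments cancel in a comparison. Hence an $\epsilon$-solution satisfies, for every $\tau'$,
$$
\mathrm{BIC}(\hat\tau)\le \mathrm{BIC}(\tau')+\epsilon\zeta\cdot\#\{\text{segments of }\tau'\text{ that are not segments of }\hat\tau\}. \tag{2.2}
$$
The guarantee is thus local. Adding, deleting or moving one change-point cannot improve the criterion by more than $2\epsilon\zeta$, however long the sequence is.

### 2.2. Main results

Arithmetic operations, comparisons and logarithms have unit cost. An *evaluation* is the computation of $\Phi$ for one segment or for two pooled segments, or of the trace or determinants in (3.2) below. Table 1 defines a factor $A$ for each cost and gives the time per evaluation. Except in the first row, these times follow from storing partial sums. For NMCD we assume that $W/(\epsilon\zeta)$ is at most a fixed power of $n$.

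*Table 1. The factor $A$ and the order of the time per evaluation in Theorem 1.*

| Cost | $A$ | Time per evaluation |
|---|---|---|
| NMCD | $\log n$ | $\log^4n$ (amortized) |
| Entropy with $m$ cells | $\log n$ | $m$ |
| Mean in $\mathbb R^p$ | $1$ | $p$ |
| Regression | $d\log(1+\kappa)$ | $d^2(d+p)$ |
| Gaussian mean and covariance | $d\log(2+\max_i\lVert X_i\rVert^2/\nu)$ | $d^3$ |

**Theorem 1.** *For each of the costs* (a)–(c)*, every data set, every $\zeta>0$ and every $0<\epsilon\le1$, the algorithm of Section 3 finds an $\epsilon$-solution with $O(\epsilon^{-1}An\log n)$ evaluations and further operations. In particular, its running time is $O(\epsilon^{-1}n\log^6n)$ for NMCD and $O(\epsilon^{-1}pn\log n)$ for means in $\mathbb R^p$.*

The number of evaluations does not depend on the number of cells, on their weights, or on $p$. If $\zeta$ is a power of $\log n$, the choice $\epsilon=1/(\zeta\log n)$ makes the error per segment in (2.2) tend to zero while the time stays near-linear.

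For exact minimization, the extra work is governed by the near ties in (1.2),
$$\mathcal N_t(\epsilon)=\{s<t:\ V(s)+C(s,t)+\zeta\le V(t)+\epsilon\zeta\}.$$

**Theorem 2.** *In the setting of Theorem 1, the exact version of the algorithm minimizes* (1.1) *with*
$$O\Bigl(\epsilon^{-1}An\log n+\sum_{t=1}^n|\mathcal N_t(\epsilon)|\Bigr)$$
*evaluations and further operations.*

Our fast evaluation of (2.1) has finite numerical precision. When it is used, "exact" means that the BIC is within $\zeta n^{-c}$ of its minimum, for any prescribed constant $c$.

PELT keeps an index as long as it remains in $\mathcal N_t(1)$. The difference between $\epsilon=1$ and $\epsilon=1/2$ is decisive. Suppose that all gains $G(r,s,t)$ are below $\zeta/2$, as is typical when there is no change. Then $V(t)=C(0,t)+\zeta$, so $\mathcal N_t(1)$ contains every $s<t$, whereas $\mathcal N_t(1/2)=\{0\}$.

To bound the near ties in general, let the $X_i$ be independent, with $X_i\sim F_k$ for $\tau_{k-1}<i\le\tau_k$, where $0=\tau_0<\cdots<\tau_{K_n+1}=n$. For NMCD put
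$$\varrho^2(F,F')=\int\bigl\{(\sqrt F-\sqrt{F'})^2+(\sqrt{1-F}-\sqrt{1-F'})^2\bigr\}\,dw .$$
For the mean cost, let $\varrho$ be the Euclidean distance between the means. Fix $\eta\in(0,\zeta]$, put $R=\lceil25\zeta/\eta\rceil$, and consider the following assumptions.

- (A1) Either the cost is NMCD with the standard weight, the $F_k$ are arbitrary and $\zeta\ge240\log^2n$; or it is the mean cost, the $F_k$ are normal with covariance $I_p$ and $\zeta\ge40p+180\log n$.
- (A2) $\min_k(\tau_k-\tau_{k-1})\ge2R^2$.
- (A3) $\varrho^2(F_k,F_{k+1})\ge\eta$ for $k=1,\ldots,K_n$.

For NMCD, (A3) is an event, because $w$ depends on the data. With $\eta$ constant, it is the sample analogue of the signal strength assumption of Zou et al. (2014). Their penalty $(\log n)^{2+c}$ satisfies (A1) for large $n$.

**Theorem 3.** *Assume* (A1) *and* (A2)*. Outside an event of probability at most $2/n$, whenever* (A3) *holds, the exact algorithm with $\epsilon=1/2$ runs in time*
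$$O\{n(R+\log^2n)\log^4n\}\ \text{ for NMCD},\qquad O\{np(R+\log n)\}\ \text{ for the mean cost}.$$

The algorithm is not told $\eta$ or $K_n$, and it remains correct if the model is false. When $\zeta$ and $1/\eta$ are at most powers of $\log n$, Theorem 3 gives near-linear time for every $K_n$ from zero up to $n$ divided by a power of $\log n$.

The last result shows that some qualification is needed in Theorems 1 and 3. The *orthogonal vectors problem* asks whether two sets of $N$ vectors in $\{0,1\}^d$, with $d=\lceil\log^2N\rceil$, contain an orthogonal pair, one vector from each set. The orthogonal vectors hypothesis asserts that this cannot be decided in time $O(N^{2-\gamma})$ for any $\gamma>0$. It follows from the strong exponential time hypothesis [Williams (2005), with the sparsification lemma of Impagliazzo, Paturi and Zane (2001)].

**Theorem 4.** *Let $0<\gamma<1$. Suppose that an algorithm, given the data, $w$ and $\zeta$, always finds an $n^{-2-\gamma}$-solution for the cost* (2.1) *in time $O(n^{2-\gamma})$. Then the orthogonal vectors problem can be solved in time $O(N^{2-\gamma/2})$. This holds even if $w$ has $O(\log^2n)$ atoms and $W$ and $\zeta$ lie between 1 and a fixed power of $\log n$.*

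Under the hypothesis, therefore, exact minimization needs time $n^{2-o(1)}$ in the worst case. Moreover, the factor $\epsilon^{-1}$ in Theorem 1 cannot be replaced by $\epsilon^{-c}$ with $c<1/2$.

## 3. Implementation

### 3.1. Algorithm

Put $Z=6\zeta$. Call $(s,t]$ *flat* if $G(r_1,r_2,r_3)\le Z$ whenever $s\le r_1\le r_2\le r_3\le t$. Subsegments of a flat segment are flat. If a segment is not flat, cutting it at a violating triple lowers its cost by more than $6\zeta$ and adds at most three segments. The algorithm never has to test flatness in full.

We first group the pairs $(s,t)$ as in the fast multipole method of Greengard and Rokhlin (1987). For $h=1,2,4,\ldots,$ let $B_i=\{ih,\ldots,(i+1)h-1\}\cap[0,n]$. A *box* is a nonempty product $S\times T=B_i\times B_{i'}$ with $i'-i\ge2$ and $\lfloor i'/2\rfloor-\lfloor i/2\rfloor\le1$. Each pair with $t-s\ge2$ lies in exactly one box, at the largest $h$ for which $\lfloor t/h\rfloor-\lfloor s/h\rfloor\ge2$. There are $O(n/h)$ boxes at scale $h$. With $a=\max S$ and $b=\min T$, every $(s,t)$ in the box satisfies
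$$a-s<h,\qquad t-b<h,\qquad h<b-a\le t-s<4h. \tag{3.1}$$

For $s\le s'$ in $S$, the *size* of the move from $s'$ to $s$ is
$$\sigma(s,s')=\mu(s,s')+G(x_{sb},x_{s'b})/Z,$$
where
$$
\mu(s,s')=\begin{cases}(s'-s)/h&\text{for (a)},\\ \operatorname{tr}(H_{sb}^{+}H_{ss'})&\text{for (b)},\\ (s'-s)/h+\log\det x_{sb}-\log\det x_{s'b}&\text{for (c)},\end{cases} \tag{3.2}
$$
and $H^+$ is the pseudoinverse. The term $\mu$ measures how much information is added. The second term treats the overlapping segments $(s,b]$ and $(s',b]$ as two samples and measures how much their fits differ. Note that $\sigma(s,s)=0$. For $t'\le t$ in $T$, the size $\sigma(t',t)$ is defined in mirror image from $(a,t]$ and $(a,t']$.

The following deterministic result is the core of the paper.

**Proposition 1.** *There is an absolute constant $c_0\ge1$ such that the following holds in every box.*

(i) *Let $0<\delta\le1/4$, let $s\le s_0$ be in $S$ and let $t_0\le t$ be in $T$. Suppose that $\sigma(s,s_0)$ and $\sigma(t_0,t)$ are at most $\delta$, and that $G(s_0,a,t_0)$ and $G(s_0,b,t_0)$ are at most $2Z$. Then*
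$$|C(s,t)-C(s,t_0)-C(s_0,t)+C(s_0,t_0)|\le c_0\delta Z .$$

(ii) *If $a=s_0>s_1>\cdots>s_m$ are in $S$ and $(s_m,b]$ is flat, then $\sum_{r=1}^m\sigma(s_r,s_{r-1})\le c_0A$. The mirror statement holds in $T$.*

Set $\delta=\epsilon/(96c_0)$ and $M=\lceil2c_0A/\delta\rceil$. The thresholds below allow each value of $\Phi$ to be computed with an error of at most $\omega$, where $0\le\omega\le\delta\zeta/(2n)$.

**Tiling algorithm.**

(i) In each box, divide $S$ into consecutive *pieces* by scanning leftward from $a$. The first index of a piece is its *anchor*. An index $s$ joins the current piece, with anchor $s_0$, if the computed $\sigma(s,s_0)$ is at most $3\delta/4$. Otherwise it starts a new piece. Keep only the first $M$ pieces. Treat $T$ in the same way, scanning rightward from $b$.

(ii) For kept pieces $I\subset S$ and $J\subset T$ with anchors $s_0$ and $t_0$, *retain* the tile $I\times J$ if the computed $G(s_0,a,t_0)$ and $G(s_0,b,t_0)$ are at most $3Z/2$. On a retained tile define, from the computed costs,
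$$\widetilde C(s,t)=C(s,t_0)+C(s_0,t)-C(s_0,t_0).$$
Also retain all pairs $(t-1,t)$, with $\widetilde C$ equal to the computed cost.

(iii) Starting from $\widetilde V(0)=0$, compute
$$\widetilde V(t)=\min\{\widetilde V(s)+\widetilde C(s,t):(s,t)\text{ retained}\}+(1+\epsilon/2)\zeta$$
and backtrack. For each tile, $\min_{s\in I}\{\widetilde V(s)+C(s,t_0)\}$ is computed once and used for all $t\in J$.

The *exact version* replaces step (iii) by the following.

(iii′) At time $t$, find the minimum $m_t$ of $V(s)+\widetilde C(s,t)$ over retained pairs. List the retained $s$ with $V(s)+\widetilde C(s,t)\le m_t+\epsilon\zeta/2$, and apply (1.2) to this list only. To produce the list, store each tile's values $V(s)+C(s,t_0)$, $s\in I$, in a heap.

### 3.2. Evaluation of the nonparametric likelihood

A direct evaluation of (2.1) is too slow for our purpose. However, every cost needed for the tiles has an anchor or a box corner at one end. These costs can therefore be produced by adding and removing one observation at a time.

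**Proposition 2.** *Suppose that $W/\omega$ is at most a fixed power of $n$. After $O(n\log n)$ preprocessing, the NMCD cost of a multiset of at most $2n$ of the observations can be maintained within error $\omega$, in time $O(\log^4n)$ per insertion or deletion.*

The only tuning parameter introduced by the algorithm is $\epsilon$. In the exact version it affects the running time but not the answer, and $\epsilon=1/2$ suffices for Theorem 3. No window length or upper bound on the number of change-points is required.

## 4. Concluding remarks

The quadratic size of the DP is not an obstacle to computing penalized change-point estimators to a small fraction of the penalty, even when a segment has as many parameters as there are observations. The worst-case difficulty comes from near ties, and these are rare when the changes are well separated.

The results are theoretical. We have not optimized the constants or the logarithmic factors, and we report no timings. The best exponent of $1/\epsilon$ lies between $1/2$ and $1$ under the orthogonal vectors hypothesis and remains to be determined. Theorem 4 uses tied observations and a specially chosen weight, so it leaves open the exact complexity for the standard weight. It would also be useful to extend Theorem 3 to changes near the detection limit. Finally, the bound on the number of evaluations applies to kernel costs, because it does not depend on $p$, but fast evaluation for a general kernel is a separate problem.

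## Appendix

We write $\lesssim$ for an inequality up to an absolute constant. For costs (a) and (c), define a divergence and a local norm by
$$
\begin{aligned}
\text{(a)}\quad&D(p,q)=\sum_cw_c\{p_c\log(p_c/q_c)-p_c+q_c\},&\|v\|_q^2&=\sum_cw_cv_c^2/q_c,\\
\text{(c)}\quad&D(p,q)=\operatorname{tr}(q^{-1}p-I)-\log\det(q^{-1}p),&\|v\|_q^2&=\operatorname{tr}(q^{-1}vq^{-1}v),
\end{aligned}
$$
with $0/0=0$. Inequalities between statistics are meant cellwise in (a) and in the positive semidefinite order in (c). Direct calculation gives
$$G(x,y)=\min_q\{|x|D(\bar x,q)+|y|D(\bar y,q)\}, \tag{A.1}$$
with the minimum attained at $q=\overline{x+y}$, and
$$-\nabla^2\Phi(y)[v,v]=|y|^{-1}\bigl\|v-|v|\bar y\bigr\|_{\bar y}^2 . \tag{A.2}$$
We shall apply the elementary inequalities
$$(\sqrt z-1)^2\le z\log z-z+1\le(z-1)^2,\qquad\frac{(z-1)^2}{2\max(1,z)}\le z-1-\log z\le\frac{(z-1)^2}z \tag{A.3}$$
to the ratios $p_c/q_c$ in (a) and to the eigenvalues of $q^{-1}p$ in (c).

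**Lemma 1.** *For costs* (a) *and* (c)*, the following hold.*

(i) *If $q\le\lambda q'$ with $\lambda\geq1$, then $\|v\|_{q'}^2\le\lambda\|v\|_q^2$ in* (a) *and $\|v\|_{q'}^2\le\lambda^2\|v\|_q^2$ in* (c).

(ii) *If $p\le4q$, then $\|p-q\|_q^2\le9D(p,q)$.*

(iii) *If $x=x_{sb}$ and $x'=x_{s'b}$ with $s\le s'$ in $S$, then*
$$\tfrac{h}{144}\|\bar x-\bar x'\|_{\bar x}^2\le G(x,x')\le|x'|D(\bar x',\bar x).$$

*Proof.* Part (i) holds because inversion reverses the order, and (ii) follows from (A.3). The upper bound in (iii) is (A.1) with $q=\bar x$.

For the lower bound take $q=\overline{x+x'}$. By (3.1), $h\le|x'|\le|x|\le2|x'|$. Hence $\bar x'\le3q$ and $q\le2\bar x$, and $\bar x'-q=\lambda(\bar x'-\bar x)$ with $\lambda\ge1/2$. Apply (ii) and then (i) to $G(x,x')\ge hD(\bar x',q)$. ∎

The next lemma bounds the quadratic variation of the fitted distribution along a flat segment. The difficulty is that a few observations in a rare cell can move the fit considerably. We charge such moves to the gain of a longer interval.

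**Lemma 2.** *For an entropy cost, under the hypothesis of Proposition* 1(ii),
$$\sum_{r=1}^mG(x_{s_rb},x_{s_{r-1}b})\le(132+256\log_2h)Z .$$

*Proof.* For an interval $B=(u,v]\subset(s_m,a]$, put
$$\chi_c(B)=\bigl\{x_{uv,c}^{1/2}-((v-u)\bar x_{vb,c})^{1/2}\bigr\}^2 .$$
Since $v-u\le b-v$, (A.1), (A.3) and the triangle inequality give
$$\sum_cw_c\chi_c(B)\le2G(u,v,b)\le2Z. \tag{A.4}$$

Let $J_r=(s_r,s_{r-1}]$ have length $\ell_r$ and statistic $j_r$, and let $y_r=x_{s_rb}$. Then $|y_r|(\bar y_r-\bar y_{r-1})=j_r-\ell_r\bar y_{r-1}$. By Lemma 1(iii) and (A.3), the sum to be bounded is at most
$$\sum_{r,c}w_c\,(j_{rc}-\ell_r\bar y_{r-1,c})^2/y_{rc}. \tag{A.5}$$
Terms with $y_{rc}=0$ vanish. For the others put $\gamma_{rc}=j_{rc}/y_{rc}\le1$, and note that $\ell_r\bar y_{r-1,c}\le(\ell_r/h)y_{rc}$.

Suppose first that $\gamma_{rc}\le32\ell_r/h$. Then
$$(j_{rc}-\ell_r\bar y_{r-1,c})^2\le2\chi_c(J_r)(j_{rc}+\ell_r\bar y_{r-1,c})\le66(\ell_r/h)\chi_c(J_r)y_{rc}.$$
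By (A.4) and $\sum_r\ell_r\le h$, these terms contribute at most $132Z$.

Suppose now that $\gamma_{rc}>32\ell_r/h$. The term in (A.5) is then at most $w_c\gamma_{rc}j_{rc}$. Let $g$ be the power of two with $g\le\gamma_{rc}h/16<2g$, so that $\ell_r<g<h$. The interval $J_r$ is contained in one of the intervals
$$B_{g,i}=(a-(i+2)g,\,a-ig]\cap(s_m,a],\qquad0\le i<h/g,$$
and we assign $(r,c)$ to such an interval $B_{g,i}=(u,v]$. Since $x_{vb,c}\le y_{rc}$,
$$(v-u)\bar x_{vb,c}\le(2g/h)y_{rc}\le j_{rc}/8\le x_{uv,c}/8 .$$
Consequently $x_{uv,c}\le4\chi_c(B_{g,i})$.

For fixed $g$, $i$ and $c$, the assigned $j_{rc}$ sum to at most $x_{uv,c}$, and each has $\gamma_{rc}<32g/h$. By (A.4), the terms assigned to $B_{g,i}$ contribute at most $256(g/h)Z$. There are $h/g$ values of $i$ and at most $\log_2h$ values of $g$. ∎

**Proof of Proposition 1.** Let $\Delta$ be the alternating sum of the four costs in part (i).

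*Part* (i) *for costs* (a) *and* (c). Put $j=x_{ss_0}$, $k=x_{t_0t}$ and $y_0=x_{s_0t_0}$. For $\alpha,\beta\in(0,1]$ let $y=y_0+\alpha j+\beta k$. In (a), omit the cells in which $j$, $k$ and $y_0$ all vanish. By (A.2),
$$[v]=\{-\nabla^2\Phi(y)[v,v]\}^{1/2}$$
is a seminorm with $[y]=0$. As a function of $(\alpha,\beta)$, $\Phi(y)$ is continuous on the closed unit square and smooth inside it. Integrating its mixed derivative and using the Cauchy–Schwarz inequality gives
$$|\Delta|\le\int_0^1\!\!\int_0^1[j]\,[k]\,d\alpha\,d\beta. \tag{A.6}$$

Let $x'=x_{s_0b}$ and $x=x'+j$, and set $e=|x|(\bar x-\bar x')$ and $f=|x'|(\bar x'-\bar y_0)$. Both have count coordinate zero, and
$$j=e+\frac{|j|}{|x'|}f+\frac{|j|}{|y_0|}y_0. \tag{A.7}$$
The two ratios are at most $\delta$. The counts $|x'|$, $|x|$, $|y_0|$ and $|y|$ all lie in $[h,4h]$.

In (a) we have $x\le y/\alpha$. In (c), the eigenvalues of $x'^{-1}x$ are at least 1 and their product is at most $\exp(\delta)$, so $x\le2x'\le2y$. In both cases, parts (i) and (iii) of Lemma 1 give
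$$[e]^2\lesssim\alpha^{-1}h\|\bar x-\bar x'\|_{\bar x}^2\lesssim\alpha^{-1}G(x,x')\le\delta Z/\alpha .$$
Next, $\bar y_0\le4\bar y$ and $\bar x'\le4\bar y_0$. Parts (i) and (ii) of Lemma 1, with (A.1), give
$$[f]^2\lesssim|x'|D(\bar x',\bar y_0)\le G(s_0,b,t_0)\le2Z .$$
By (A.7) and its mirror image, there is an absolute constant $c_1$ such that
$$[j]\le c_1\sqrt{\delta Z/\alpha}+\delta[y_0],\qquad[k]\le c_1\sqrt{\delta Z/\beta}+\delta[y_0].$$

Since $[y]=0$,
$$[y_0]\le\alpha[j]+\beta[k]\le2c_1\sqrt{\delta Z}+2\delta[y_0],$$
and hence $[y_0]\le4c_1\sqrt{\delta Z}$. It follows that $[j][k]\le4c_1^2\delta Z/\sqrt{\alpha\beta}$, and (A.6) yields $|\Delta|\le16c_1^2\delta Z$.

*Part* (ii) *for cost* (a). The terms $\mu$ sum to at most 1, and Lemma 2 bounds the rest.

*Part* (ii) *for cost* (c). Consider one step, with $x=x_{s_rb}$, $x'=x_{s_{r-1}b}$, $j=x-x'$ and $\mu=\mu(s_r,s_{r-1})$. We claim that $G(x,x')\le12\mu Z$. If $\mu>1$, this follows from
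$$G(x,x')\le|x'|D(\bar x',\bar x)\le G(j,x')\le Z.$$

Let $\mu\le1$ and put $\rho=|j|/|x'|\le\mu$. As above, $x'\ge\exp(-\mu)x$. Thus $\bar x'\ge\bar x/3$ and $j\le\mu x$, and the largest eigenvalue $\lambda$ of $\bar x^{-1}\bar j$ satisfies $\rho\lambda\le2\mu$. Using $\bar x'-\bar x=-\rho(\bar j-\bar x)$ and (A.3) twice, we get
$$G(x,x')\le3|x'|\rho^2\|\bar j-\bar x\|_{\bar x}^2\le6\rho\max(1,\lambda)\,|j|D(\bar j,\bar x)\le12\mu Z .$$
Finally, $\det x_{st}=(t-s)^{d+1}\det(\widehat\Sigma_{st}+\nu I)$. The sum of the $\mu$'s therefore telescopes to at most
$$1+(d+1)\log2+d\log(1+\max_i\|X_i\|^2/\nu).$$

*Cost* (b). Write $\langle\theta,\theta'\rangle_H=\operatorname{tr}(\theta^\top H\theta')$, and let $\theta_{st}$ be a least-squares estimate on $(s,t]$. The sum of squares on $(s,t]$ at $\theta$ is $C(s,t)+\|\theta-\theta_{st}\|_{H_{st}}^2$.

For $s\le s'$ in $S$, put $H_1=H_{ss'}$, $H'=H_{s'b}$, $\mu=\mu(s,s')$ and $v=\theta_{sb}-\theta_{s'b}$. Then $H_1\le\mu(H_1+H')$, so $H_1\le2\mu H'$ when $\mu\le1/2$. The normal equations give
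$$\langle u,\theta_{sb}-\theta_{ss'}\rangle_{H_1}=-\langle u,v\rangle_{H'}\quad\text{for all }u. \tag{A.8}$$
We also have
$$G(s,s',b)=\|\theta_{sb}-\theta_{ss'}\|_{H_1}^2+\|v\|_{H'}^2,\qquad\tfrac12\|v\|_{H'}^2\le G(x_{sb},x_{s'b})\le\|v\|_{H'}^2 .$$

Suppose that $(s,b]$ is flat. If $\mu\le1/2$, then (A.8) with $u=v$ gives $\|v\|_{H'}^2\le2\mu Z$. If $\mu>1/2$, the same bound follows from $\|v\|_{H'}^2\le Z$. Hence $\sigma\le3\mu$. For the mean cost, the $\mu$'s sum to at most 1.

For a general design we use the determinant argument of Lai and Wei (1982). If $\lambda_0$ is the smallest positive eigenvalue of any $H_{st}$, then
$$\mu\le2\operatorname{tr}\{(H_{sb}+\lambda_0I)^{-1}H_1\}\le2\log\frac{\det(H_{sb}+\lambda_0I)}{\det(H_{s'b}+\lambda_0I)} .$$
The sum telescopes to at most $2d\log(1+\kappa)$, which proves (ii).

For (i), take $s'=s_0$, $\theta_0=\theta_{s_0t_0}$ and $H_0=H_{s_0t_0}\ge H'$. The hypotheses give $\|v\|_{H'}^2\le2\delta Z$ and $\|\theta_0-\theta_{s_0b}\|_{H'}^2\le2Z$. Hence $\|\theta_0-\theta_{sb}\|_{H'}\le3\sqrt Z$, and by (A.8),
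$$|\langle u,\theta_0-\theta_{ss_0}\rangle_{H_1}|\le(6\delta\sqrt Z+\sqrt{2\delta Z})\|u\|_{H'}\le5\sqrt{\delta Z}\,\|u\|_{H_0}.$$
Thus replacing $\theta_0$ by $\theta_0+u$ lowers the sum of squares on $(s,s_0]$ by at most $10\sqrt{\delta Z}\|u\|_{H_0}$. The same holds on $(t_0,t]$, while the sum of squares on $(s_0,t_0]$ rises by $\|u\|_{H_0}^2$.

Each of the four costs in $\Delta$ is therefore below the corresponding sum of squares at $\theta_0$ by an amount in $[0,100\delta Z]$. The alternating sum of these sums of squares is zero, so $|\Delta|\le200\delta Z$. ∎

**Proof of Proposition 2.** Order the atoms of $w$. Let $w_l$ be the mass of the $l$th atom and $N_l$ the number of members of the multiset not exceeding it. If the multiset has $\ell$ members, its cost is
$$\sum_lw_l\{g(\ell)-g(N_l)-g(\ell-N_l)\},\qquad g(z)=z\log z.$$
By symmetry it suffices to maintain $\sum_lw_lg(N_l)$.

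An update adds $\pm1$ to $N_l$ for all $l$ in a suffix. Build a balanced binary tree on the indices $l$. At each node, store the smallest $N_l$ and the power sums $\sum w_lN_l^i$, $0\le i\le q$, over its leaves. Adding a constant to all $N_l$ below a node changes these sums by the binomial formula, in time $O(q^2)$. The constant is recorded at the node and passed to its children only when they are visited. An update, or a query for the power sums over an interval, then takes time $O(q^2\log n)$.

Since $N_l$ is monotone in $l$, each set $\{l:2^k\le N_l<2^{k+1}\}$ is an interval, which can be located by descending the tree. On this set, replace $g$ by its Taylor polynomial of degree $q$ at $z_0=3\cdot2^{k-1}$. Here $|z-z_0|\le z_0/3$, so the term of order $i\ge2$ is at most $z_03^{-i}$ in absolute value. The total error is $O(nW3^{-q})$, and $q=O(\log n)$ suffices. There are $O(\log n)$ values of $k$, which gives time $O(q^2\log^2n)$. ∎

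**Lemma 3.** *Every flat segment is retained, and $|\widetilde C-C|\le\epsilon\zeta/8$ for every retained pair. Steps* (i)–(iii) *use $O(\epsilon^{-1}An\log n)$ evaluations and further operations. For NMCD, the evaluations require the same order of insertions and deletions.*

*Proof.* Computed sizes have error at most $3\omega/Z\le\delta/4$. Hence the true size between an index and its anchor is at most $\delta$, and the true size between consecutive anchors exceeds $\delta/2$. Computed gains have error at most $3\omega\le Z/2$. On a retained tile, Proposition 1(i) therefore applies and gives
$$|\widetilde C-C|\le c_0\delta Z+3\omega\le\epsilon\zeta/8.$$

Let $(s,t]$ be flat, with $t-s\ge2$. If $s$ were not in the first $M$ pieces, there would be anchors $a=s_0>\cdots>s_M\ge s$ whose sizes sum to more than $M\delta/2\ge c_0A$. This contradicts Proposition 1(ii). The same argument applies to $t$. The anchors of $s$ and $t$ lie in $[s,t]$, so the two gains tested in step (ii) are at most $Z$, and the tile is retained.

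A box has at most $\min(M,h)$ anchors on each side. For an anchor $s_0$ we need $C(s_0,a)$, the values $C(s_0,t)$ for $t\in T$, and at most $h$ sizes. These are $O(h)$ evaluations, and they can be generated by $O(h)$ insertions and deletions. The same holds for each anchor $t_0$. The minimizations take $O(|I|+|J|)$ operations per tile, hence $O(Mh)$ per box. Summing over $O(n/h)$ boxes and $O(\log n)$ scales gives $O(Mn\log n)$. ∎

**Proof of Theorem 1.** For retained pairs put
$$\zeta_{st}=\widetilde C(s,t)-C(s,t)+(1+\epsilon/2)\zeta,$$
and for all other pairs put $\zeta_{st}=(1+\epsilon)\zeta$. By Lemma 3 these numbers lie in $[\zeta,(1+\epsilon)\zeta]$. Step (iii) minimizes the perturbed criterion among segmentations all of whose segments are retained.

A segment that is not retained is not flat. Cutting it lowers the cost by more than $6\zeta$ and raises the total penalty by at most $3(1+\epsilon)\zeta\le6\zeta$. No minimizer of the perturbed criterion can contain such a segment, so the output is an $\epsilon$-solution. The running times follow from Lemma 3, and for NMCD from Proposition 2 with $\omega=\delta\zeta/(2n)$. ∎

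**Proof of Theorem 2.** If $(s,t]$ is not flat, then $V(t)<V(s)+C(s,t)-6\zeta+4\zeta$. Hence
$$(s,t]\text{ is flat for every }s\in\mathcal N_t(1). \tag{A.9}$$
In particular, the minimizers in (1.2) are retained.

Suppose inductively that the computed value of $V(s)$ has error at most $s\omega$ for all $s<t$. By Lemma 3, each quantity compared in step (iii′) is within $\epsilon\zeta/4$ of the true $V(s)+C(s,t)$. The list therefore contains every minimizer in (1.2) and is contained in $\mathcal N_t(\epsilon)$. The computed $V(t)$ thus has error at most $t\omega$.

It follows that the output has BIC within $2n\omega$ of the minimum, and it is a minimizer when $\omega=0$. A heap is built in linear time, and its entries below a threshold can be listed in time proportional to their number plus one. This gives the stated bound. ∎

**Proof of Theorem 3.** Put $\xi=\zeta/20$. Let $\pi_k$ be the expectation of the statistic $x_i$ under $F_k$, with the atoms of $w$ held fixed. For the mean cost, let $D$ be the squared distance between means. Then (A.1) holds, and $D\ge\varrho^2$, in both cases. Call a segment *pure* if it lies within one true segment.

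We first show that, with probability at least $1-2/n$,
$$(t-s)D(\bar x_{st},\pi_k)\le\xi\quad\text{for all }k\text{ and all }(s,t]\subset(\tau_{k-1},\tau_k]. \tag{A.10}$$
For the mean cost, use the bound $\Pr(\chi_p^2>2p+3z)\le e^{-z}$ [Laurent and Massart (2000)] with $z=3\log n$, and take a union over at most $n^2$ segments.

For NMCD, let $\mathrm{kl}$ denote the Bernoulli Kullback–Leibler divergence. For an independent sample of size $m$ from $F$, the statistic of Berk and Jones (1979) satisfies
$$\Pr\Bigl\{\sup_um\,\mathrm{kl}(\widehat F(u),F(u))>z\Bigr\}\le2me^{-z}.$$
To see this, reduce to the uniform distribution by the quantile transformation. For $1\le i\le m$, let $u_i<i/m$ solve $m\,\mathrm{kl}(i/m,u_i)=z$. An upward violation at a point where $\widehat F=i/m$ implies $\widehat F(u_i)\ge i/m$, which has probability at most $e^{-z}$ by Chernoff's bound. Downward violations are symmetric. Now take $z=4\log n$ and note that $4W\log n\le\xi$. This proves (A.10).

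From now on assume (A.10) and (A3). For $1\le k\le K_n$, the triangle inequality for $\varrho$ gives
$$G(\tau_k-R,\tau_k,\tau_k+R)\ge\tfrac12(\sqrt{R\eta}-2\sqrt\xi)^2>Z.$$
Therefore
$$\text{no flat segment contains }(\tau_k-R,\tau_k+R]. \tag{A.11}$$

Subtract from $C(s,t)$ and $V(t)$ the losses of the observations concerned at their true parameters, and call the results $C^0(s,t)$ and $V^0(t)$. These losses are additive, so (1.2), the gains and the near ties are unchanged. By (A.10), $-\xi\le C^0\le0$ on pure segments. We shall prove that
$$\mathcal N_t(1/2)\subset(\tau_k-R,\tau_k+R)\quad\text{whenever }\tau_k+R\le t\le\tau_{k+1},\ 0\le k\le K_n. \tag{A.12}$$

*Step 1. If $k\ge1$ and $\tau_k-R<r<\tau_k$, then $V^0(\tau_k)\le V^0(r)+6\xi$.*

Let $(r',r]$ be the last segment of an optimal segmentation of $(0,r]$. Extending it to $\tau_k$ shows that $V^0(\tau_k)\le V^0(r)+G(r',r,\tau_k)$. If $r'\ge\tau_{k-1}$, this gain is at most $2\xi$ by (A.1) and (A.10).

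Otherwise put $o=\tau_{k-1}-r'$ and $m=r-\tau_{k-1}$. Then $m\ge R^2$ by (A2), and $o<R$ by (A.9) and (A.11). For NMCD, use (A.1) with
$$q=(x_{r'\tau_{k-1}}+m\pi_k)/(o+m).$$
The first term in (A.1) is at most $\xi$, by joint convexity of $D$ and (A.10). Since $q\ge m\pi_k/(o+m)$, the second is at most $\xi+RW\log(1+o/m)\le\xi+W$. The gain is thus at most $3\xi$.

For the mean cost, flatness of $(r',r]$ shows that the means of $(r',r]$ and $(\tau_{k-1},r]$ differ by at most $\sqrt{Zo}/m$. The gain is at most $\tau_k-r$ times the squared distance between the means of $(r',r]$ and $(r,\tau_k]$. By (A.10), it is therefore at most $(2\sqrt\xi+\sqrt Z/R)^2\le6\xi$, since $R\ge25$.

*Step 2. If $\tau_k+R\le s<t\le\tau_{k+1}$, then $V^0(t)\le V^0(s)+8\xi$.*

Let $(r,s]$ be the last segment of an optimal segmentation of $(0,s]$. If $r\ge\tau_k$, then $V^0(t)\le V^0(r)+\zeta\le V^0(s)+\xi$. Otherwise $\tau_k-R<r<\tau_k$ by (A.9) and (A.11). Splitting at $\tau_k$ shows that $C^0(r,s)\ge-2\xi$. By Step 1,
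$$V^0(t)\le V^0(\tau_k)+\zeta\le V^0(r)+6\xi+\zeta\le V^0(s)+8\xi .$$

*Step 3. Proof of* (A.12) *and of the time bounds.*

For $s$ and $t$ as in Step 2,
$$V^0(s)+C^0(s,t)+\zeta\ge V^0(t)+\zeta-9\xi>V^0(t)+\zeta/2,$$
so $s\notin\mathcal N_t(1/2)$. Indices $s\le\tau_k-R$ are excluded by (A.9) and (A.11). This proves (A.12). For the same reason, if $k\ge1$ and $\tau_k\le t\le\tau_k+R$, then all members of $\mathcal N_t(1/2)$ exceed $\tau_{k-1}-R$.

Evaluate the listed costs with a single moving segment. At time $t$, advance its right end by one, and then move its left end through the list. If $\tau_k+R<t\le\tau_{k+1}$, this takes $O(R)$ moves. For each of the $R$ times that follow $\tau_k$, it takes $O(\tau_k-\tau_{k-1})$ moves, or $O(R)$ moves if $k=0$. The total is $O(nR)$, which also bounds the total length of the lists. Each move costs $O(\log^4n)$ for NMCD and $O(p)$ for the mean cost. Adding the bound of Lemma 3 completes the proof. ∎

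**Proof of Theorem 4.** Reductions of this type for other one-dimensional DPs were given by Künnemann, Paturi and Schneider (2017). We construct data whose good segmentations consist of short blocks and one long segment, the two ends of which select a pair of vectors. Let $N$ be large.

*Encoding.* For $\mathbf a$ in the first set and $\mathbf b$ in the second, define vectors in $\{-1,1\}^{3d}$ by
$$v(\mathbf a)=(2a_i-1,\,2a_i-1,\,1)_{i\le d},\qquad v'(\mathbf b)=-(2b_i-1,\,1,\,2b_i-1)_{i\le d}.$$
Then
$$\|v(\mathbf a)+v'(\mathbf b)\|^2=8d-8\langle\mathbf a,\mathbf b\rangle. \tag{A.13}$$

Let $B=9d+3$ and $u_j=j-3d-1$ for $0\le j\le3d$. For $v\in\{-1,0,1\}^{3d}$, let $L(v)$ be a list of $B$ negative half-integers, exactly one of which is below $u_0$ and exactly $3j+v_j$ of which are below $u_j$, $1\le j\le3d$.

The *pair* $\Pi(v)$ consists of the negative *block* $L(v)$ followed by the positive block $-L(-v)$. The *unit* for $v$ is $\Pi(v)$ followed by $\Pi(-v)$. A *neutral unit* alternates the entries of $L(0)$ and $-L(0)$, starting with a negative one.

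The first half of the data consists of the units for all $v(\mathbf a)$, followed by $NB^2$ neutral units. The second half is built in the same way from the $v'(\mathbf b)$ and is then reversed. Thus $n=8NB+4NB^3=O(N\log^6N)$. We call the central half of the run of neutral units the *center*.

*Weights.* Put $p_j=3j/(2B)$ for $j\geq1$, and $\Gamma=1030B^4$. Let $w$ have mass $p_j(1-p_j)$ at each of $\pm u_j$ for $j\ge1$, mass $32B^2$ at $u_0$, and mass $60\Gamma$ at 0. Every unit has the same empirical distribution function $p(\cdot)$ at these atoms, namely
$$p(u_j)=p_j,\qquad p(-u_j)=1-p_j,\qquad p(u_0)=1/(2B),\qquad p(0)=1/2.$$

Define the *score* of a segment of length $\ell$ as $\ell\int\mathrm{kl}(\widehat F_{st},p)\,dw$, and its *profit* as its score minus $\zeta$. Cost plus score is additive over observations. Minimizing (1.1) is therefore the same as maximizing the total profit.

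The excess count $E=\ell\{\widehat F_{st}(u)-p(u)\}$ at any atom satisfies $|E|\le\min(\ell,8B)$, and
$$\ell\,\mathrm{kl}(\widehat F_{st}(u),p(u))\le\frac{E^2}{\ell\,p(u)\{1-p(u)\}}. \tag{A.14}$$
Hence the atoms $\pm u_j$, $j\ge1$, together contribute at most $6B^2$ to any score, and all the nonzero atoms together contribute at most $\Gamma$.

*Penalty.* For $v\in\{-1,1\}^{3d}$, the counts $3j+1$ and $3j-1$ each occur once in the two blocks of $\Pi(v)$, at the symmetric atoms $\pm u_j$. The sum of the scores of the two blocks therefore does not depend on $v$. Define $2\zeta$ to be this sum, so that the profits of the two blocks of any pair cancel.

With $\Omega=60\Gamma\log2\ge40\Gamma$, we have $\Omega B\le\zeta\le\Omega B+\Gamma$, and every block has profit at most $\Gamma$. At $u_0$, the quantity $B\,\mathrm{kl}$ is at least $1/2$ for a positive block. For a negative block it is at most $\log2-(B-1)/(2B-1)\le1/4$. Within a pair, the positive block thus scores at least $8B^2-6B^2$ more than the negative block. Every negative block consequently has profit at most $-1$.

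*Structure of good segmentations.* Let $z$ be the number of negative entries in a segment minus the number of positive entries. Since $\mathrm{kl}((1+y)/2,1/2)\le y^2\log2$, the atom 0 contributes at most $\Omega z^2/\ell$ to the score. The value of $z$ for an initial segment $(0,t]$ lies in $[0,B]$ in the first half of the data and in $[-B,0]$ in the second. The following bounds result.

- A segment within one half that is not a block has $|z|\le B-1$, or else $|z|=B<\ell$. In either case $z^2/\ell\le B-1/2$.
- A segment of length at least $NB^3$ has $z^2/\ell\le1/4$.
- A segment that meets the center either has such a length or lies among the neutral units. In either case $z^2/\ell\le2$.

A run of consecutive segments that are blocks has total profit at most $2\Gamma$. The total profit is therefore at most
$$2\Gamma+\sum\{\Omega(z^2/\ell-B)+3\Gamma\},$$
where the sum is over the segments that are not blocks. Every term of this sum is negative.

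Suppose that there are at least two such segments. Either two of them meet the center, or one of them covers it. In both cases the total profit is at most
$$8\Gamma-\Omega(B+1/4)\le-\zeta-\Gamma.$$

Suppose instead that there is exactly one. It covers all the neutral units, and its score is $o(1)$ by (A.14). If one of its ends splits a pair, an unmatched negative block remains outside, and the total profit is at most $-\zeta-1+o(1)$.

The segmentation with no change-point has profit $-\zeta$. Hence every segmentation within $4/n$ of the optimum consists of the blocks of complete pairs and one long segment. Its total profit is the score of the long segment minus $\zeta$.

*Decoding.* Let $v=v(\mathbf a)$ if the long segment begins in the middle of the unit for $v(\mathbf a)$, and let $v=0$ if it begins at the boundary of a unit. Define $v'$ in the same way at the other end. The excess count of the long segment is $-(v_j+v_j')$ at $\pm u_j$ for $j\geq1$, and it is zero at $u_0$ and at 0. Its length is $n\{1-O(B^{-2})\}$. A Taylor expansion of $\mathrm{kl}$ shows that its score is
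$$n^{-1}\|v+v'\|^2\{1+O(B^{-2})\}=n^{-1}\{\|v+v'\|^2+o(1)\}.$$

By (A.13), $\|v+v'\|^2=8d$ if the two ends select an orthogonal pair. In every other case it is at most $\max(8d-8,3d)=8d-8$. If an orthogonal pair exists, then every segmentation within $4/n$ of the optimum selects one.

By (2.2), an $n^{-2-\gamma}$-solution is within $\zeta n^{-1-\gamma}=o(1/n)$ of the optimum. Rounding $\zeta$ to a multiple of $n^{-3}$ changes each total profit by at most $n^{-2}$. We can therefore decide the instance by running the assumed algorithm and checking the selected pair. This takes time $O(n^{2-\gamma})=O(N^{2-\gamma/2})$. ∎
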